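# Tight Round Bounds for Crash-Resilient Computation in the Congested Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic computation in a Congested Clique in which any constant fraction α < 1 of the nodes may crash. Let λ(x) = 1 + log n / log(x log n). We show that every T-round algorithm can be made resilient in O(min{n, T²λ(T)}) rounds. The best previous general compiler takes O(T² log n + T log² n) rounds. We prove a matching lower bound for black-box compilers, however they encode their data. For algorithms with O(n log n) bits of memory per node, our bound drops to O(Tλ(T)), which is O(T) when T = n^{Ω(1)}.

For circuits of depth d, we reduce the overhead 2^{O(√(log n) log log n)} of Censor-Hillel, Fischer, Gelles and Soto to O(λ(d)), and to O(1) for gates of constant degree. We also close the log log n gap for the task completion problem.

## 1. Introduction

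### Model

There are n nodes, where n is sufficiently large. Put w = ⌈log₂ n⌉. In each synchronous round every node can send Θ(log n) bits, and at least w bits, to every node, including itself. Local computation is free.

Fix a constant α < 1 and put β = 1 − α. Hidden constants may depend on α. An omniscient adversary crashes at most αn nodes. Nodes that never crash are *survivors*.

Our upper bounds allow a crashing node to deliver an arbitrary subset of its last round of messages, so nodes may disagree about who is alive. A multi-round message that arrives incomplete is ignored. Our lower bound uses only crashes at the start of a round, as in [1]. All results therefore hold in both crash models.

As in [1], inputs and outputs are stored in coded form. A *storage code* maps a block of nw bits to n shares of O(w) bits, one per node, such that any βn shares determine the block. Reed–Solomon codes are an example. Uncoded inputs of O(n log n) bits per node can be stored in O(1) crash-free rounds, so the "quiet rounds" convention of [2] is also covered. We use such constant-rate codes in place of the locally decodable code of [1].

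### Previous results

- Censor-Hillel and Soto [2] observed that roughly n rounds suffice for every problem with O(n log n) input bits per node. They obtained logarithmic overhead for circuits with special locality properties.
- Censor-Hillel, Fischer, Gelles and Soto [1] evaluate any circuit of depth d, width ω and total fan Δ in d⌈ω/n² + Δ/n⌉·2^{O(√(log n) log log n)} rounds. This gives a T²n^{o(1)}-round compiler.
- The best general bounds I know are from the 2026 paper [3]. It completes n tasks of R rounds each in O(R log n) rounds, which is tight up to log log n factors. It simulates any T-round algorithm in **O(T² log n + T log² n)** rounds.

### New results

Define

$$\lambda(x)=1+\frac{\log n}{\log(x\log n)}.$$

Then λ(x) = O(log n / log log n) for all x ≥ 1, and λ(x) = O(1) for x = n^{Ω(1)}.

A *circuit* has input bits, gates in d nonempty layers, and output bits. Each wire carries one bit and may skip layers. Each wire leaving a gate carries an arbitrary function of the wires entering that gate. Each output bit is fed by one wire, and no input or gate is isolated. Let W ≤ n^{O(1)} be the number of wires, and let Δ be the largest number of wires incident to a gate. In the notation of [1], W = O(dω).

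**Theorem 1 (circuits).**

(a) For any storage code, a circuit can be evaluated deterministically, despite αn crashes, in

$$O\!\left(\frac{W}{n^2\log n}+d\,\lambda(d)\left\lceil\frac{\Delta}{n\log n}\right\rceil\right)\text{ rounds.}$$

(b) Suppose all gate functions have degree O(1) over 𝔽₂, as is the case for bounded fan-in. Then, for a suitable storage code, the factor λ(d) can be removed.

Now consider a fault-free algorithm with O(n log n) input bits per node and T ≤ n^{O(1)} rounds. As in [1], random bits count as input. The algorithm has *memory s*, for s ≥ 1, if each node's state between rounds and its output have O(sn log n) bits. One can always take s = T: let the state be the input together with all messages received. An output longer than this is represented by the final state, which determines it.

**Theorem 2 (compiler).** A T-round algorithm with memory s can be simulated deterministically, despite αn crashes, in O(min{n, sTλ(T)}) rounds. In particular, O(min{n, T²λ(T)}) rounds always suffice.

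| Case | General bound of [3] | Theorem 2 |
|---|---|---|
| T = O(1) | O(log² n) | O(log n / log log n) |
| T = n^{Ω(1)} | O(T² log n) | O(T²) |
| T = n^{Ω(1)}, s = O(1) | O(T² log n) | O(T) |

Theorems 1(a) and 2 rest on a scheduling theorem. A *layered task instance* has M ≤ n^{O(1)} tasks in d nonempty layers. It comes with an R-round procedure, called a *slot*, in which each node may attempt one task of its own choice. An attempt is *legal* if all tasks in earlier layers are complete. Provided all attempts are legal, a node that does not crash during the slot completes its task. Repeated attempts are harmless.

**Theorem 3 (task completion).** Every layered task instance can be completed deterministically, despite αn crashes, in O(R(M/n + dλ(d))) rounds.

For M = n and d = 1 this is O(R log n / log log n), which closes the gap in [3]. The number of slots is optimal when α > 0 and every layer has at least n tasks (Section 5).

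For the lower bound, an *oracle algorithm* may query a function H during local computation. A *black-box simulation* of it is a deterministic crash-resilient protocol that is correct for every H and makes at most 2ⁿ queries per node. The contents of its messages are unrestricted. Compilers that use the given algorithm only by evaluating its transition functions, such as ours and that of [1], produce black-box simulations.

**Theorem 4 (lower bound).** Fix α ∈ (0,1). There is a constant s₀ such that, for all integers s₀ ≤ s ≤ d ≤ √(αn), some 12d-round oracle algorithm with memory s requires Ω(sdλ(d)) rounds in every black-box simulation.

Consequently, for T ≥ 12s₀, the optimal cost of black-box simulation of T-round algorithms is

$$\Theta\big(\min\{n,\;T^2\lambda(T)\}\big).$$

Theorem 4 does not exclude compilers that exploit the internal structure of the transition functions.

### Ideas taken from earlier work

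Random task orders go back to Anderson and Woll [4]. Amortizing crashes over layers, assuming perfect load balancing, is due to Georgiou, Russell and Shvartsman [5]. Our scheduler achieves this amortization with short messages and inconsistent views.

The code is the algebraic-geometric form [6] of packed secret sharing [7]. Routing by placing values in distinct coordinates is adapted from Goyal, Polychroniadou and Song [8]. Lemma 9 is in the spirit of Spielman's product-code computation [9].

The lower bound combines the standard Do-All adversary [10, 5] with a counting argument that handles arbitrary coding. Random oracles were used for round lower bounds in a different model in [11].

## 2. Scheduling: proof of Theorem 3

Let the layers be 𝒯₁, …, 𝒯_d. Cut 𝒯_ℓ into K_ℓ = ⌈|𝒯_ℓ|/n⌉ *rows* of at most n tasks, numbered from 0. Put D = Σ K_ℓ, so that d ≤ D ≤ M/n + d.

Let P be the least integer such that

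$$P\ge P_0,\qquad P\ge 12D,\qquad P\ln P>12d\ln n, \tag{1}$$

where the constant P₀ = P₀(β) is fixed in Lemma 6. For y = 12d ln n, the last condition holds once P ≥ 2y/ln y. Hence P = O(M/n + dλ(d)). The algorithm runs P phases of O(R) rounds each.

Set

$$B=\lceil n/\sqrt P\rceil,\qquad g=\lceil n/B\rceil,\qquad c=\lceil 4/\beta\rceil,\qquad m_0=50n\sqrt P/\beta .$$

Then g ≤ 2n/B, g ≤ 2√P and M ≤ nP. Cut each row into B ordered *bundles* of at most g tasks.

### 2.1 Two fixed tables

The next two lemmas provide tables that all nodes find by the same local exhaustive search.

Given maps θ_p: [n] → [B] for p ∈ [P], the *team* (p, j) is θ_p⁻¹(j). It is *thin* for S ⊆ [n] if it has fewer than βg/4 members in S.

**Lemma 5.** There are maps θ_p such that, for every S with |S| ≥ βn, the number x of thin teams satisfies xg ≤ 48n√P/β.

*Proof.* If B = 1, no team is thin. Otherwise B ≤ 2n/√P. Choose all values θ_p(v) uniformly and independently.

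Fix S and a set X of x team indices with xg > 48n√P/β. Count the pairs (v, p) with v ∈ S and (p, θ_p(v)) ∈ X. This count is a sum of independent indicators with mean μ = x|S|/B ≥ βxg/2. If every team in X is thin, the count is below μ/2. By the Chernoff bound, this has probability at most e^{−μ/8} ≤ e^{−3n√P}.

There are at most 2^{n+PB} ≤ 2^{3n√P} pairs (S, X), so the total failure probability is below 1. ∎

Each node v also has a total order ≺_v on the tasks, in which earlier layers come first.

A *chain family* specifies, for each ℓ in some set of layers, a sequence

$$\mathcal T_\ell\supseteq Y_{\ell,0}\supseteq Y_{\ell,1}\supseteq\dots\supseteq Y_{\ell,e_\ell}\ne\emptyset,\qquad 1\le e_\ell\le P,$$

subject to Σ_ℓ |Y_{ℓ,0}| ≤ m₀. Its *ratios* are r_{ℓ,t} = |Y_{ℓ,t+1}|/|Y_{ℓ,t}| for 0 ≤ t < e_ℓ. Its *weight* σ is the sum of all its ratios. Node v *fits* the family if, for all such ℓ and t, the ≺_v-first element of Y_{ℓ,t} is not in Y_{ℓ,t+1}.

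**Lemma 6.** There are orders ≺_v such that every chain family fitted by at least βn nodes has weight at most P^{2/3}/2.

*Proof.* Order each layer uniformly at random, independently for all nodes and layers.

Fix a family and a node. The first element of Y_{ℓ,t} lies outside Y_{ℓ,t+1} with probability 1 − r_{ℓ,t}. Permuting the elements of Y_{ℓ,t+1} among their positions does not affect this event. The event is therefore independent of the order induced on Y_{ℓ,t+1}, and that order determines all later events of the chain. So the node fits with probability ∏(1 − r_{ℓ,t}) ≤ e^{−σ}. The probability that at least βn nodes fit is at most 2ⁿe^{−βnσ}.

A family is determined by listing each task that appears in it, together with the last index t at which it appears. This list is a set of at most m₀ elements from a universe of size M(P+1) ≤ 2nP². The number of families is thus at most

$$\sum_{i\le m_0}\binom{2nP^2}{i}\le P^{2m_0}(1+P^{-2})^{2nP^2}\le P^{2m_0}e^{2n}.$$

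Put σ* = (2m₀ ln P + 3n)/(βn). The probability that some family of weight above σ* is fitted by at least βn nodes is at most (2/e)ⁿ < 1. Finally, σ* ≤ 103β⁻²√P ln P, which is at most P^{2/3}/2 for all P ≥ P₀ if P₀ is large enough. ∎

### 2.2 The algorithm

Each node v keeps a list L_v, which initially contains all tasks. Phase p = 1, …, P has three steps.

1. **Propose.** Each node u sends each node v the ≺_v-first task of L_u, or "empty" if there is none. Node v lets a_v be the ≺_v-first task that it received, and lets ℓ_v be the layer of a_v. If v received no task, it makes no attempts in this phase.

2. **Work.** There are c + 1 slots. In the first, v attempts a_v. Let j = θ_p(v), and let ρ be the rank of v, by identifier, among the members of team (p, j) that v heard from in step 1. In the other c slots, v attempts tasks number (ρ−1)c + 1, …, ρc, where they exist, of bundle j in row p mod K_{ℓ_v} of layer ℓ_v.

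3. **Announce.** Each node sends everyone the names of the tasks it attempted. Each node deletes from its list all tasks announced to it.

Task names have O(log n) bits, so a phase takes O(R) rounds.

**All attempts are legal.** We show by induction that a task missing from any list is complete. Node v receives its own proposal, so L_v contains no task from a layer before ℓ_v. All such tasks are therefore complete, and the attempts of v are legal. A node that announces a task has finished step 2 without crashing, so that task is complete.

### 2.3 Progress

Let U_p be the union of the lists of the nodes that are alive after p − 1 phases, taken at that time. Then U₁ ⊇ U₂ ⊇ ⋯. It suffices to show that U_{P+1} is empty. Suppose it is not, and let S be the set of survivors. We will use the following consequence of step 3.

> (∗) If a node attempts a task in phase p and is alive after that phase, then the task is not in U_{p+1}.

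Let ℓ(p) be the first layer that meets U_p. Phase p is *stalled at ℓ* if ℓ(p) = ℓ(p+1) = ℓ. Fewer than d phases are not stalled, and the phases stalled at a given layer are consecutive.

In a phase stalled at ℓ, some node that is alive after the phase has a task of layer ℓ in its list throughout the phase. It proposes a task of layer ℓ to every node, and nobody proposes a task of an earlier layer. Hence **every node that finishes step 1 has ℓ_v = ℓ**.

Call the first K_ℓ phases stalled at ℓ *early*, and the remaining ones *late*. The total number N of late phases satisfies

$$N\ge P-d-D\ge P/2 .$$

For each layer ℓ that has late phases, let them be p_ℓ, …, p_ℓ + e_ℓ − 1, and define

$$Y_{\ell,t}=U_{p_\ell+t}\cap\mathcal T_\ell\qquad(0\le t\le e_\ell).$$

These sets are nested and nonempty.

**Lemma 7.** These sets form a chain family, and every survivor fits it.

*Proof.* Call team (p, j) *good* if it is not thin for S and none of its members crashes during phase p. The live members of a good team agree on which members are alive. Their ranks are therefore 1, …, a for some a ≥ βg/4, and ca ≥ g. If phase p is stalled at ℓ, they attempt all of bundle j in row p mod K_ℓ of layer ℓ. By (∗), this bundle is disjoint from U_{p+1}.

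If layer ℓ has a late phase, its K_ℓ early phases visit all its rows. So each task of Y_{ℓ,0} lies in a bundle whose team, in the corresponding early phase, was not good. Each such team accounts for at most g tasks, and each crash spoils at most one team. By Lemma 5,

$$\sum_\ell|Y_{\ell,0}|\le 48n\sqrt P/\beta+ng\le m_0 .$$

Now let v ∈ S, let p = p_ℓ + t be a late phase, and let a be the ≺_v-first element of Y_{ℓ,t}. Then a is also the ≺_v-first element of U_p. Suppose that a ∈ U_{p+1}. Some node that is alive after phase p then has a in its list throughout the phase, so it proposes a to v. All proposals lie in U_p, so a_v = a. This contradicts (∗). ∎

The family has N ratios. By Lemmas 6 and 7, their sum is at most P^{2/3}/2. Their product telescopes within each layer, so it is at least M^{−d} ≥ (nP)^{−d}. The AM–GM inequality gives

$$(nP)^{-d}\le\left(\frac{P^{2/3}}{2N}\right)^{N}\le P^{-N/3}\le P^{-P/6}.$$

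Thus P ln P ≤ 6d ln n + 6d ln P. Since P ≥ 12d, it follows that P ln P ≤ 12d ln n. This contradicts (1) and proves Theorem 3. ∎

## 3. The code

We use the following theorem of Garcia and Stichtenoth [12]. For every prime power q and every i ≥ 1, there is a function field with constant field 𝔽_{q²} that has genus at most qⁱ and at least (q−1)qⁱ rational places.

Write ∗ for the coordinatewise product of vectors.

**Lemma 8.** Fix a constant k ≥ 2. There are a field F of characteristic 2 and size O(1), an integer m = O(1), and linear maps E_v: Fⁿ → F^m for v ∈ [n], with the following property. For each S ⊆ [n] with |S| ≥ βn there is a linear map Dec_S such that

$$\mathrm{Dec}_S\big((E_v(x_1)*\dots*E_v(x_j))_{v\in S}\big)=x_1*\dots*x_j$$

for all 1 ≤ j ≤ k and all x₁, …, x_j ∈ Fⁿ.

*Proof.* Take a constant power of two q > 3 + 3k/β, and let F = 𝔽_{q²}. Choose G = qⁱ with n ≤ G < qn, and take the corresponding function field. Reserve one rational place Q and n further rational places, the *message places*. Give each node its own

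$$m=\lfloor((q-1)G-n-1)/n\rfloor\le q^2$$

of the remaining rational places. Then mn ≥ (q−3)G.

We have 3G − n ≥ 2G, which is at least twice the genus. By Riemann–Roch, evaluation at the message places maps the space 𝓛(3G·Q) onto Fⁿ. Fix a linear right inverse x ↦ f_x, and let E_v(x) list the values of f_x at the places of v.

A product of at most k functions f_x lies in 𝓛(3kG·Q). A nonzero element of this space has at most 3kG zeros. The nodes of S own at least β(q−3)G > 3kG places, so evaluation at their places is injective on this space. Let Dec_S be a linear left inverse of this evaluation, followed by evaluation at the message places. ∎

Call (E_v(x))_v the *sharing* of x. Call (z_v)_v a *weak sharing* of x if Dec_S((z_v)_{v∈S}) = x for every S with |S| ≥ βn. By Lemma 8, a product of at most k sharings is a weak sharing of the product. A linear combination of weak sharings is a weak sharing of the same linear combination.

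If the live nodes send their parts of a weak sharing to a node u, then u can decode it whatever crashes occur, because u hears from all survivors.

**Lemma 9 (transposition).** Suppose the live nodes hold weak sharings of the rows of X ∈ F^{n×n}. Using O(1) bits per link, they can obtain the sharings of the columns of X, despite crashes.

*Proof.* Let z_vⁱ be the part of row i held by v. Write the b-th coordinate of E_u(y) as Σ_i ε_{u,b,i} y_i. For each b ∈ [m], node v sends Σ_i ε_{u,b,i} z_vⁱ to u.

For fixed u and b, these messages are parts of a weak sharing of Σ_i ε_{u,b,i} X_{i,·}, which u decodes. The j-th coordinate of this vector is the b-th coordinate of E_u(X_{·,j}). ∎

## 4. Circuits and the compiler

### 4.1 From a circuit to tasks

Put s = ⌈Δ/(nw)⌉. For each input block, split the wires leaving its bits into as few sets of size at most nw as possible. For each set create a *reader*, which reads the block and produces those wires. For each output block create a *writer*, which takes the at most nw wires that feed the block and stores the block. The readers form a new first layer and the writers form a new last layer.

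Give each reader and writer weight nw. Give each gate weight equal to its number of incident wires. The total weight is O(W + nw).

Pack each layer greedily into *tasks* of weight at most 2snw, so that all but one task per layer have weight at least snw. This gives d + 2 layers and

$$M=O\big(W/(snw)+d\big)$$

tasks.

Split the wires entering each task into O(sw) *in-packets* of at most n wires. Split the wires leaving it into O(sw) *out-packets* in the same way. Form a bipartite multigraph on all the packets, in which each wire e joins its out-packet o(e) to its in-packet. The maximum degree is at most n. By König's edge-colouring theorem, there is a colouring χ of the wires by [n] in which the wires of each packet have distinct colours. All nodes compute the same colouring.

For a packet π, let x_π ∈ {0,1}ⁿ contain the value of each wire e ∈ π in coordinate χ(e), and 0 elsewhere. Let δ_j be the j-th unit vector. For every in-packet π,

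$$x_\pi=\sum_{e\in\pi}\delta_{\chi(e)}*x_{o(e)} .$$

Hence the values

$$z_v(\pi)=\sum_{e\in\pi}E_v(\delta_{\chi(e)})*E_v(x_{o(e)})\tag{2}$$

form a weak sharing of x_π. Each has O(1) bits, even if the wires of π come from n different codewords. This identity replaces local decoding.

Call a task *complete* if every live node v holds E_v(x_π) for each out-packet π of the task, and holds its share of each output block written by the task.

### 4.2 Proof of Theorem 1(a)

Use Lemma 8 with k = 2. A slot works as follows.

1. Each node u sends everyone the name of the task that it attempts.
2. Each node v replies with z_v(π) for each in-packet π of that task. It also sends its shares of the at most 2s input blocks that the task reads.
3. Node u decodes the replies and evaluates the task. It sends each node that node's shares of the task's out-packets and output blocks.

For a legal attempt, all earlier layers are complete, so every live node can compute (2). If u does not crash, it decodes correctly and completes the task. Every share sent is a fixed function of the circuit's input, so repeated or interrupted attempts never conflict.

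Each directed link carries one request, one reply and one batch of new shares, whichever tasks the nodes choose. This is O(sw) bits, so R = O(s). Theorem 3 completes all tasks, including the writers, in

$$O\big(s(M/n+d\lambda(d))\big)=O\big(W/(n^2w)+sd\lambda(d)\big)$$

rounds. ∎

### 4.3 Proof of Theorem 1(b)

Choose a constant k ≥ 2 such that all gate functions have degree at most k − 1. Store a block by sharing each of its w pieces of n bits with the code of Lemma 8. This is a storage code.

Process the layers in order, n tasks at a time, padding with dummy tasks. There are O(M/n + d) such batches. It suffices to complete one batch in O(s) rounds.

The *input vectors* of a task are the vectors of its in-packets and the pieces of the blocks it reads. Its *output vectors* are the vectors of its out-packets and the pieces of the blocks it writes. Pad with zero vectors so that every task has exactly L = O(sw) of each kind. By (2) and the choice of storage code, the nodes hold weak sharings of all input vectors of the batch.

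For each a ∈ [L], apply Lemma 9 to the matrix whose i-th row is the a-th input vector of task i. For each input position j ∈ [L]×[n], the nodes now hold the sharing of a vector ξ_j whose i-th coordinate is input bit j of task i.

For an output position j′, let η_{j′} be the vector whose i-th coordinate is output bit j′ of task i. By the degree assumption there are public vectors c_{j′,A} ∈ {0,1}ⁿ such that

$$\eta_{j'}=\sum_{|A|\le k-1}c_{j',A}*\prod_{j\in A}\xi_j .$$

Here A ranges over sets of input positions, and products are coordinatewise. Each term has at most k factors, so the nodes compute a weak sharing of η_{j′} without communication.

For each a ∈ [L], apply Lemma 9 to the matrix with rows η_{(a,1)}, …, η_{(a,n)}. Its i-th column is the a-th output vector of task i, so the batch is now complete. The 2L transpositions use O(sw) bits per link, which takes O(s) rounds. ∎

### 4.4 Proof of Theorem 2

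Create a gate (t, i) for each t ∈ [T+1] and each node i. For t = 1, the gate receives the input of i. For t > 1, it receives the previous state of i and the messages sent to i in round t − 1. For t ≤ T, it produces the new state of i and its messages for round t. For t = T + 1, it produces the output of i. States and messages are padded to fixed lengths, with a symbol for "no message".

This circuit has depth T + 1, fan Δ = O(snw) and W = O(Tsn²w) wires. Theorem 1(a) evaluates it in O(sTλ(T)) rounds.

If sTλ(T) > n, every node instead sends its O(n) input shares to everyone, in O(n) rounds. Each survivor decodes the whole input and computes its own shares of the output. ∎

## 5. The lower bound: proof of Theorem 4

### 5.1 The hard algorithm

Let K be the field with 2^{4w} elements. Put κ = 4nw and identify Kⁿ with {0,1}^κ. Fix distinct points γ_{i,a} ∈ K for i ∈ [n] and a ∈ [s].

The input of node j is a polynomial f_j over K of degree less than n. Define

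$$h_i=(f_j(\gamma_{i,a}))_{j\in[n],\,a\in[s]}\in\{0,1\}^{s\kappa}.$$

By interpolation, if the input is uniformly random, then any ⌊n/s⌋ of the strings h_i are independent and uniform.

The oracle is a function

$$H:[d+1]\times[n]\times\{0,1\}^\kappa\times\{0,1\}^{s\kappa}\to\{0,1\}^\kappa .$$

Set z₀ = 0, and for t ∈ [d] define

$$q_{t,i}=(t,i,z_{t-1},h_i),\qquad z_t=\bigoplus_{i=1}^n H(q_{t,i}).$$

The required output is z_d.

Without faults, each node i learns h_i in 4s rounds. To compute z_t, node i queries q_{t,i} and sends the j-th field element of the answer to node j. Node j broadcasts the sum of the elements it received. This takes 8 rounds. The algorithm therefore has memory s and takes 4s + 8d ≤ 12d rounds.

### 5.2 Setup

Consider a black-box simulation. Choose a constant A ≥ 1 such that Aκ bits suffice to encode a node's initial shares, and also suffice to encode everything it receives in one round, including silence. Put s₀ = 4A and

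$$\tau=\Big\lfloor\frac{s}{4A}\Big\rfloor,\qquad J=\max\Big\{1,\Big\lfloor\frac{\log n}{3\log(d\log n)}\Big\rfloor\Big\},\qquad P=dJ,\qquad\Gamma=\lceil P^2/\alpha\rceil .$$

Then τP = Ω(sdλ(d)). We also have

$$\Gamma^J\le n\qquad\text{and}\qquad sP\le n. \tag{3}$$

If J = 1, the first inequality follows from d ≤ √(αn). If J ≥ 2, it follows from Γ ≤ (d log n)³, which holds for large n. The second follows from sP ≤ P² ≤ Γ ≤ n.

Suppose the simulation takes fewer than τP rounds. Regard local computation as taking place at the start of a round, after that round's crashes. Pad the execution, including its final local computation, to P *epochs* of τ rounds. By adding a counter, we may assume that a node makes at most 2ⁿ queries whatever shares and messages it is given.

Choose the input and H uniformly and independently. We establish two properties, each of which fails with probability less than 1/2.

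### 5.3 A node can be ready for only a few indices

The *view* of a node at the start of epoch p consists of its initial shares and everything it has received. For each p, there are at most 2^{AτPκ} ≤ 2^{Psκ/4} possible views.

Fix H. For a node v, an epoch p and a view V, define Λ(v, p, V) as follows. It is the set of strings h such that, for *some* sequence of incoming messages in epoch p, node v with view V makes a query in that epoch with last argument h. This set does not depend on the input, and

$$|\Lambda(v,p,V)|\le 2^n\,2^{A\tau\kappa}\le 2^{s\kappa/2}.$$

**Property I.** For all v, p and V, fewer than P indices i satisfy h_i ∈ Λ(v, p, V).

By (3), any P of the strings h_i are independent and uniform. They all lie in a given set Λ(v, p, V) with probability at most 2^{−Psκ/2}. Take a union bound over v, p, V and the P indices. Property I fails with probability at most

$$nP\cdot2^{Ps\kappa/4}\cdot n^P\cdot2^{-Ps\kappa/2}\le n^{P+2}\,2^{-Psnw}<\tfrac12 .$$

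The union bound covers all views, so it does not matter how a node's actual view depends on the input.

### 5.4 Levels cannot be skipped

A *crash schedule* crashes at most αn nodes, each at the start of some epoch. There are at most (P+1)ⁿ ≤ 2^{nw} schedules.

For a given schedule, list all queries in order of rounds, and by node within a round. Append one last query (d+1, 1, ẑ, 0), where ẑ is the output decoded from the survivors' final shares (take ẑ = 0 if decoding fails). The list has at most n2ⁿ + 1 entries.

**Property II.** For every schedule and all t ∈ [d] and i ∈ [n], each query of the form (t+1, ·, z_t, ·) is preceded by the query q_{t,i}.

Fix the input, the schedule, t and i. Condition on the values of H with first argument below t. This determines q_{t,i}. Condition further on all remaining values of H except H(q_{t,i}).

The part of the list before the first occurrence of q_{t,i} is now determined; if q_{t,i} does not occur, this part is the whole list. However, z_t is still uniform. So this part contains a query with third argument z_t with probability at most (n2ⁿ+1)2^{−κ}. Property II therefore fails with probability at most

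$$2^{nw}\cdot dn\cdot(n2^n+1)\,2^{-4nw}<\tfrac12 .$$

### 5.5 The adversary

Fix an input and an oracle with both properties. At the start of epoch p, call a live node v *ready for i* if h_i ∈ Λ(v, p, V), where V is its actual view. Only nodes that are ready for i can query any q_{t,i} during this epoch. By Property I, there are at most nP ready pairs (v, i).

Group the epochs into d *stages* of J epochs each. At the start of each stage, the adversary sets I = [Γ^J], which is a subset of [n] by (3). At the start of each epoch it does the following:

1. It splits I into Γ equal parts.
2. It replaces I by a part that is involved in at most nP/Γ ≤ αn/P ready pairs.
3. It crashes every node that is ready for an index in this part.

Over P epochs it crashes at most αn nodes, so Property II applies to the resulting schedule.

At the end of stage t, the set I contains a single index i_t. This index belonged to I throughout the stage, so nobody queried q_{t,i_t} during stage t.

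We claim that q_{t,i_t} was not queried before stage t either. This is clear for t = 1. For t > 1, by induction, q_{t−1,i_{t−1}} had not been queried by the end of stage t − 1. By Property II, no query of the form (t, ·, z_{t−1}, ·) had been made by then, which proves the claim.

Thus q_{d,i_d} is never queried. Applying Property II to the appended query gives ẑ ≠ z_d, so the simulation is incorrect. Every black-box simulation therefore needs at least τP = Ω(sdλ(d)) rounds.

For the last statement of Theorem 4, take s = d = min{⌊T/12⌋, ⌊√(αn)⌋}. This gives the lower bound Ω(min{n, T²λ(T)}). The simulation of Theorem 2 evaluates transition functions only polynomially many times, so it is black-box and gives the matching upper bound. ∎

### 5.6 Optimality of Theorem 3

This is the standard Do-All argument [10, 5]. Let α > 0, and let every layer have at least n tasks. Suppose that a task can be completed only by a legal attempt.

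If d ≤ √(αn), run the adversary above with slots as epochs and layers as stages. A node is ready only for the task it is about to attempt. The adversary keeps layer t incomplete through the end of stage t, so more than dJ = Ω(dλ(d)) slots are needed. If d > √(αn), then λ(d) = O(1), and d slots are needed because of the layer order. In both cases M/n slots are also needed. Hence Ω(M/n + dλ(d)) slots are necessary.
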